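\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lam}{\overline{\lambda}}
\newcommand{\Cups}{\mathcal{M}}

\title[Finiteness of skein modules by integration]{Finiteness of Kauffman bracket skein modules by integration over $\SU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belletti and Detcherry that the Kauffman bracket skein module of a compact oriented $3$-manifold becomes finite dimensional after localization at a pants decomposition of the boundary. For closed manifolds this is Witten's finiteness conjecture. Like Belletti's recent proof, ours compares growth rates across a Heegaard splitting. We count on the other side of the splitting, and reduce everything to the positivity of a Gram determinant in $L^2(\SU^r)$. The argument is the same with or without boundary, and uses no Jones--Wenzl idempotents, fusion rules or Dehn--Thurston coordinates.
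\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and statement of the main result}

The Kauffman bracket skein module $\Sk(M)$ of a compact oriented $3$-manifold, which goes back to Przytycki \cite{Prz91} and Turaev \cite{Tur88}, is the $\Q(A)$-vector space of framed links in $M$ modulo the Kauffman relations. Witten conjectured that its dimension is finite when $M$ is closed. Gunningham, Jordan and Safronov \cite{GJS23} gave a proof by deformation quantization (see \cite[Section 1]{Bel26} for a caveat about completions).

For manifolds with boundary, Detcherry \cite{Det21} proposed several forms of finiteness. Jordan and Romaidis \cite{JR25} showed that $\Sk(M)$ is finitely generated over the skein algebra of $\partial M$. Belletti and Detcherry \cite{BD25} proved a complementary statement, which is the subject of this paper.

\begin{definition}
A \emph{pants decomposition} of $\partial M$ is a maximal family $\lam=(\lambda_1,\dots,\lambda_m)$ of disjoint, non-contractible, pairwise non-parallel simple closed curves. These curves generate a polynomial subring $\Q(A)[\lam]$ of $\Sk(\partial M)$, with fraction field $\Q(A,\lam)$. The \emph{localized skein module} is
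$$\Sk^{\lam}(M)=\Sk(M)\otimes_{\Q(A)[\lam]}\Q(A,\lam).$$
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{BD25}}]\label{thm:main}
For every compact oriented $3$-manifold $M$ and every pants decomposition $\lam$ of $\partial M$, the space $\Sk^{\lam}(M)$ is finite dimensional over $\Q(A,\lam)$.
\end{theorem}

\begin{remark}
The boundary may be empty or disconnected, and may contain spheres and tori. A sphere carries no curve of $\lam$ and a torus carries one. For empty boundary the theorem is Witten's conjecture.
\end{remark}

Our aim is a simpler proof of Theorem \ref{thm:main} in this generality.

\subsection{Outline of the proof and comparison with \cite{BD25} and \cite{Bel26}}

Split $M$ into a handlebody $H$ of genus $g$ and a compression body $C$. The links in $H$ that meet a system of discs at most $N$ times span a space of dimension at most $(N+1)^{3g-3}$. From $D$ independent elements of $\Sk^{\lam}(M)$ we construct at least $D(n+1)^{3g-3}$ independent elements of this space, with $N=Bn+O(1)$ and $B$ independent of $D$. Hence $D\le B^{3g-3}$.

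Independence is tested by gluing in links from $C$, and comes down to the non-vanishing of one determinant. A suitable polynomial in the belt circle of a $1$-handle acts on the strands in that handle by the same formula as integration over $\SU$, with the loop value $-A^2-A^{-2}$ in place of $-2$. So at $A=-1$ our determinant is the Gram determinant of linearly independent real functions.

The original proof \cite{BD25} derives recurrence relations among colored trivalent graphs and runs an induction through the faces of the polytope of admissible colorings. The closest work to ours, and the simplest earlier proof that we know, is Belletti's \cite{Bel26}. \emph{The comparison of growth rates described above, and the use of polynomials in meridians as projectors, appear there}; the former is credited in that paper to the AI system Astra. Arguments of this kind descend from Bernstein's treatment of holonomic modules \cite{Ber72}. We make two changes to Belletti's proof.

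\begin{enumerate}
\item In \cite{Bel26} the test elements lie in $H$ and the upper bound is needed in $C$. When $M$ has boundary, that bound is imported from \cite[Lemmas 3.2 and 3.3]{BD25}, which construct a pants decomposition adapted to $C$ and reduce Dehn--Thurston twist coordinates. We exchange the two sides. The upper bound is then needed only in a handlebody, where it is elementary, and the boundary requires no separate argument.
\item In \cite{Bel26} the test elements are made exactly dual to a family of operators, by means of the basis of Jones--Wenzl colored graphs, the fusion rules and the theta coefficients, and are counted with Ehrhart theory. Our test elements are monomials in a fixed list of knots. They are trivial to count, and positivity replaces the recoupling computation.
\end{enumerate}

The formula for integration over $\SU$ that we use is a case of the Weingarten formula \cite{Wei78,BC07}. The idea of a skein functional that becomes integration over $\SU$-representations at $A=-1$ is due to Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK03}. We prove what we need of both. No result of \cite{BD25} or \cite{Bel26} is used.

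\subsection{Scope of the method}

As in \cite{Bel26}, the proof bounds the dimension in terms of intersection numbers on a Heegaard surface. It does not recover two by-products of the earlier proofs: the algorithm for a generating set in \cite{BD25}, and the extension in \cite{Bel26} to every complex value of $A$ that is not a root of unity.

\section{Conventions and definitions}

\subsection{Skein modules}

Put $K=\Q(A)$ and $\delta=-A^2-A^{-2}$. The Kauffman relations are $L_\times=AL_0+A^{-1}L_\infty$ and $L\sqcup\bigcirc=\delta L$. Smoothing all crossings writes a link in a thickened surface as a $\Z[A^{\pm1}]$-combination of multicurves without contractible components.

Likewise, the skein module of tangles in a cylinder $D^2\times[0,1]$, with given endpoints on the two end discs, has as a basis the diagrams without crossings or closed components \cite{Lic97}. Let $\Cups_k$ be the set of such diagrams with $k$ endpoints on top and none on the bottom; it is empty for odd $k$. Write $v^*$ for the diagram $v$ turned upside down. For $u,v\in\Cups_k$ the composite $v^*u$ is a union of circles, so its value $\Lambda_k(v,u)$ is a power of $\delta$. This defines a square matrix $\Lambda_k$. The basis diagrams with $k$ endpoints at each end and no strand joining the two ends are the composites $uv^*$.

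\subsection{The value $A=-1$}

Let $V=\C^2$, with basis $e_1,e_2$. Assign to a cap the determinant $V\otimes V\to\C$, to a cup the vector $e_2\otimes e_1-e_1\otimes e_2$, and to a crossing the map $x\otimes y\mapsto-y\otimes x$. We use two classical facts about this assignment.

\begin{itemize}
\item[(F1)] (Penrose \cite{Pen71}; see also \cite{Bul97}.) It is an invariant of tangles and satisfies the Kauffman relations at $A=-1$. If elements of $\SU$ are placed on the strands of a closed diagram, the diagram evaluates to the product, over its components, of minus the trace of the holonomy. In particular, for a flat $\SU$-bundle on a $3$-manifold, the number
$$W_L=\prod_{\ell\text{ component of }L}\bigl(-\tr\mathrm{hol}(\ell)\bigr)$$
satisfies the Kauffman relations at $A=-1$.
\item[(F2)] (Rumer, Teller and Weyl \cite{RTW32}.) The $u\in\Cups_k$ form a basis of the $\SU$-invariant vectors in $V^{\otimes k}$. Dually, the $u^*$ form a basis of the invariant linear forms.
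\end{itemize}

\subsection{Heegaard splittings}

A disjoint union of manifolds gives a tensor product of skein modules, and removing a ball changes neither $\Sk(M)$ nor $\lam$. So we assume that $M$ is connected and that $\partial M\neq\emptyset$. Choose a Heegaard splitting
$$M=H\cup_\Sigma C,\qquad C=(\partial M\times[0,1])\cup(r\text{ one-handles}),$$
where $\partial M=\partial M\times\{0\}$ and $H$ is a handlebody of genus $g\ge2$. Let $\alpha_1,\dots,\alpha_r\subset\Sigma$ be the boundaries of the cocore discs of the handles.

The algebra $\Sk(\Sigma)$ acts by stacking on the right of $\Sk(H)$ and on the left of $\Sk(C)$. Taking unions of links gives a bilinear map $\Sk(H)\times\Sk(C)\to\Sk(M)$ with $(x\cdot z)\cup y=x\cup(z\cdot y)$. By general position, $\Sk(M)$ is spanned by links in $H$.

Cut $\partial M$ along the curves $\lam$, and in each component $S_j$ of $\partial M$ keep one piece $P_j$, shrunk slightly so that it misses $\lam$. Let $P=\bigcup_jP_j$. Every simple closed curve in $P$ is contractible or parallel to some $\lambda_i$. After an isotopy, the feet of all the handles lie in $P\times\{1\}$. Set
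$$U=(P\times[0,1])\cup(\text{the $r$ handles})\subset C.$$
Then $U$ is connected, and every loop in $U$ is homotopic into $U\cap\Sigma$. The curves $\lambda_i\times\{1\}$ lie on $\Sigma$, and we call them $\lambda_i$ too. Sliding them along $\lambda_i\times[0,1]$ shows that, in $\Sk(M)$,
\begin{equation}\label{eq:boundary}
x\cup(q\cdot\emptyset)=q\,x\qquad\text{for }x\in\Sk(H),\ q\in K[\lam].
\end{equation}

\section{Two dimension counts}

\subsection{Links in the handlebody}

Write $H=\Gamma\times[0,1]$, where the surface $\Gamma$ is a banded trivalent graph. It has $3g-3$ edges, and arcs transverse to the edges cut it into hexagons. Let $\Delta$ be the union of the discs lying over these arcs. The \emph{weight} $|L|$ of a link $L\subset H$ transverse to $\Delta$ is the number of points of $L\cap\Delta$. For a knot diagram $z$ on $\Sigma$, let $|z|$ be the number of points of $z\cap\partial\Delta$. Then $L\cdot z$ is represented by a link of weight $|L|+|z|$.

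\begin{lemma}\label{lem:upper}
The links of weight at most $N$ span a subspace of $\Sk(H)$ of dimension at most $(N+1)^{3g-3}$.
\end{lemma}

\begin{proof}
Project such a link to $\Gamma$ and smooth its crossings. Delete contractible circles, and push back any arc that enters and leaves a hexagon through the same side. None of this increases the weight. Each resulting multicurve consists of arcs joining distinct sides of hexagons, so it is determined by its $3g-3$ intersection numbers with the transverse arcs. These lie in $\{0,\dots,N\}$.
\end{proof}

\subsection{Knots in the compression body}

View $\SU$ as the unit quaternions. Give each $P_j$ the flat $\SU$-bundle described in the table below. Here $h_j$ is the genus of $S_j$, and $m_j$ is the number of curves of $\lam$ on $S_j$. The group $Z_j$ is the automorphism group of the flat bundle, that is, the centralizer of its holonomy.
$$
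\begin{array}{c|c|c|c|c}
h_j & P_j & \text{holonomy} & \dim Z_j & m_j\\ \hline
0 & \text{sphere} & \text{trivial} & 3 & 0\\
1 & \text{annulus} & \mathbf i\text{ around the core} & 1 & 1\\
\ge2 & \text{pair of pants} & \mathbf i,\ \mathbf j,\ (\mathbf{ij})^{-1}\text{ around the cuffs} & 0 & 3h_j-3
\end{array}
$$
All boundary curves of $P$ have holonomy of trace $0$. In every row $m_j=3h_j-3+\dim Z_j$. Put $Z=\prod_jZ_j$. From $\chi(\Sigma)=\chi(\partial M)-2r$ we get
\begin{equation}\label{eq:euler}
3g-3=3r+\sum_j(3h_j-3)=m+3r-\dim Z.
\end{equation}

Fix flat trivializations over the feet of the handles. For $t=(t_1,\dots,t_r)\in\SU^r$, extend the bundle to $U$ by giving the $i$-th handle the holonomy $t_i$. The group $Z$ acts on $\SU^r$ by changing the trivializations, and two parameters give isomorphic flat bundles exactly when they lie in the same orbit. By (F1), each link $L\subset U$ now defines a smooth real function $W_L(t)$ on $\SU^r$.

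\begin{lemma}\label{lem:knots}
There are knot diagrams $z_1,\dots,z_e$ on $U\cap\Sigma$, with $m+e\ge3g-3$, such that the functions $f_i=W_{z_i}$ are algebraically independent over $\R$.
\end{lemma}

\begin{proof}
Choose diagrams $z_1,\dots,z_e$ such that $df_1,\dots,df_e$ are linearly independent on a non-empty open set $O\subset\SU^r$, with $e$ as large as possible. Then $f=(f_1,\dots,f_e)$ is a submersion on $O$. Its image is open in $\R^e$, so the $f_i$ are algebraically independent.

Let $Y$ be a component of a fiber of $f|_O$; it is a manifold of dimension $3r-e$. For any loop $z$ in $U$, maximality of $e$ forces $dW_z$ to lie in the span of the $df_i$ at every point of $O$. So $W_z$ is constant on $Y$. Since $\SU$-representations of $\pi_1(U)$ with the same character are conjugate, $Y$ lies in a single $Z$-orbit. Thus $3r-e\le\dim Z$, and \eqref{eq:euler} gives $m+e\ge 3g-3$.
\end{proof}

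\section{Operators on the skein module}

For $j\ge0$ let $\mu_j=-A^{2j+2}-A^{-2j-2}$. These elements of $K$ are distinct, and $\mu_0=\delta$. Define
$$p_N(X)=\prod_{j=1}^N\frac{X-\mu_j}{\delta-\mu_j}.$$
Let $1_k$ be the tangle of $k$ vertical strands in a cylinder, and let $\alpha$ be the operator that adds to a tangle one loop around the side of the cylinder. All integrals are taken with respect to the Haar probability measure.

\begin{lemma}\label{lem:weingarten}
The matrix $\Lambda_k$ is invertible at $A=-1$, so its inverse $w$ has no pole there. For every $N\ge k$,
$$p_N(\alpha)\,1_k=\sum_{u,v\in\Cups_k}w_{uv}\,uv^*
\qquad\text{and}\qquad
\int_{\SU}t^{\otimes k}\,dt=\sum_{u,v\in\Cups_k}w_{uv}\big|_{A=-1}\,uv^*.$$
\end{lemma}

\begin{proof}
Suppose that a combination $\sum c_{uv}\,uv^*$ fixes every element of $\Cups_k$. Since these elements are linearly independent, this says that $c\,\Lambda_k$ is the identity matrix. The remark applies both to tangles over $K$ and, by (F2), to tensors at $A=-1$. So it suffices to show that each left-hand side is a combination of the $uv^*$ and fixes $\Cups_k$.

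The integral fixes invariant vectors. It is unchanged by composition with $t^{\otimes k}$ on either side, so by (F2) it is a combination of the $uv^*$.

The tangle $p_N(\alpha)1_k$ fixes each $u\in\Cups_k$, because the loops slide off $u$ and $p_N(\delta)=1$. Next, recall the standard identity \cite[Chapter 14]{Lic97}
\begin{equation}\label{eq:encircle}
\alpha\,1_j=\mu_j1_j+(\text{diagrams with fewer than $j$ through-strands}).
\end{equation}
(For $j\geq 1$, push the strands to the side of the cylinder and smooth their $j$ crossings with the loop. An arc turns back unless all crossings are smoothed alike. The two remaining states are cyclic shifts, each a braid with $j-1$ crossings and one kink, and contribute $A^{\pm j}\cdot A^{\pm(j-1)}\cdot(-A^{\pm3})$.)

Let $I_j$ be the span of the diagrams with $k$ endpoints at each end and at most $j$ through-strands. In any such diagram the loop can be slid to a level where it surrounds only the through-strands, so \eqref{eq:encircle} gives $(\alpha-\mu_j)I_j\subset I_{j-1}$. As $1_k\in I_N$, it follows that $p_N(\alpha)1_k$ lies in $I_0$, which is the span of the $uv^*$.
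\end{proof}

Applying this in every handle gives the key lemma.

\begin{lemma}\label{lem:integral}
Let $L\subset U$ be a link meeting each cocore disc in at most $N$ points. There is a polynomial $E_L\in K[\lam]$, whose coefficients have no pole at $A=-1$, such that
$$p_N(\alpha_1)\cdots p_N(\alpha_r)\cdot L=E_L\cdot\emptyset\ \text{ in }\Sk(C),
\qquad
E_L\big|_{A=-1,\ \lam=0}=\int_{\SU^r}W_L(t)\,dt.$$
\end{lemma}

\begin{proof}
Isotope $L$ so that it meets the $i$-th handle in the tangle $1_{k_i}$, with $k_i\le N$. By the first formula of Lemma \ref{lem:weingarten},
$$p_N(\alpha_1)\cdots p_N(\alpha_r)\cdot L=\sum_\sigma w_\sigma L_\sigma .$$
Here $\sigma$ runs over the choices of a pair $u_i,v_i\in\Cups_{k_i}$ for each handle, $w_\sigma=\prod_iw_{u_iv_i}$, and $L_\sigma$ is obtained from $L$ by replacing each $1_{k_i}$ with $u_iv_i^*$. The link $L_\sigma$ misses the cocores, so we may push it into $P\times[0,1]$. Smoothing its crossings there gives $L_\sigma=q_\sigma\cdot\emptyset$ with $q_\sigma\in\Z[A^{\pm1}][\lam]$. Put $E_L=\sum_\sigma w_\sigma q_\sigma$.

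The function $W$ respects these smoothings at $A=-1$ and vanishes on the boundary curves of $P$. Hence $q_\sigma|_{A=-1,\,\lam=0}=W_{L_\sigma}$. By (F1), the part of $L$ outside the handles defines a multilinear form $\Phi$, independent of $t$, such that
$$W_L(t)=\Phi\bigl(t_1^{\otimes k_1},\dots,t_r^{\otimes k_r}\bigr),\qquad
W_{L_\sigma}=\Phi(u_1v_1^*,\dots,u_rv_r^*).$$
The second formula of Lemma \ref{lem:weingarten} now gives $\int W_L\,dt=\sum_\sigma w_\sigma|_{A=-1}W_{L_\sigma}$, as required.
\end{proof}

\section{The finiteness theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $z_1,\dots,z_e$ and $f_1,\dots,f_e$ from Lemma \ref{lem:knots}. Let $\kappa$ be the total number of points in which the $z_i$ meet $\alpha_1\cup\dots\cup\alpha_r$, and set
$$B=\sum_{i=1}^m|\lambda_i|+2\kappa\sum_{i=1}^r|\alpha_i|+\sum_{i=1}^e|z_i|.$$
Let $x_1,\dots,x_D$ be links in $H$ that are linearly independent in $\Sk^{\lam}(M)$. Since links in $H$ span this space, it is enough to prove that $D\le B^{3g-3}$.

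Fix $n\ge1$ and put $p=p_{2\kappa n}(\alpha_1)\cdots p_{2\kappa n}(\alpha_r)$. For $a\in\{0,\dots,n\}^e$ write $z^a=z_1^{a_1}\cdots z_e^{a_e}\in\Sk(\Sigma)$, and define $f^a$ in the same way. For two such multi-indices $a,b$, the link $z^az^b\cdot\emptyset$ lies in $U$ and meets each cocore at most $2\kappa n$ times. Lemma \ref{lem:integral} provides $G_{ab}\in K[\lam]$ with
$$p\,z^az^b\cdot\emptyset=G_{ab}\cdot\emptyset,\qquad
G_{ab}\big|_{A=-1,\ \lam=0}=\int_{\SU^r}f^af^b\,dt.$$
The $f^a$ are linearly independent continuous real functions, so their Gram matrix is positive definite. Therefore $\det G\neq0$ in $K[\lam]$.

\medskip
\noindent\textbf{Claim.} The $D(n+1)^{m+e}$ elements
$$x_i\cdot\lambda_1^{s_1}\cdots\lambda_m^{s_m}\,p\,z^a,\qquad 1\le i\le D,\quad s\in\{0,\dots,n\}^m,\quad a\in\{0,\dots,n\}^e,$$
are linearly independent over $K$ in $\Sk(H)$.
\medskip

A linear relation among them has the form $\sum_{i,a}x_i\cdot q_{ia}\,p\,z^a=0$ with $q_{ia}\in K[\lam]$. Take its union with $z^b\cdot\emptyset\in\Sk(C)$. By \eqref{eq:boundary},
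$$\sum_i\Bigl(\sum_aq_{ia}G_{ab}\Bigr)x_i=0\quad\text{in }\Sk(M).$$
The $x_i$ are independent over $K[\lam]$, so $\sum_aq_{ia}G_{ab}=0$ for all $i$ and $b$. Since $\det G\ne0$, every $q_{ia}$ vanishes. This proves the claim.

Each element in the claim is a combination of links of weight at most $n_0+Bn$, where $n_0=\max_i|x_i|$. Lemmas \ref{lem:knots} and \ref{lem:upper} give
$$D(n+1)^{3g-3}\le D(n+1)^{m+e}\le(n_0+Bn+1)^{3g-3}.$$
Letting $n\to\infty$, we obtain $D\le B^{3g-3}$.
\end{proof}

\begin{remark}
Only the matrix $G$ is specialized at $A=-1$. The polynomials $p_N$ have poles there for $N\geq1$, and $\Sk(M)$ itself is always taken over $\Q(A)$. This is why the proof is unaffected by positive-dimensional components of the character variety of $M$.
\end{remark}

\end{document}
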